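\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\fsf}[1]{K(\!\langle #1\rangle\!)}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F_q}
\newcommand{\cM}{\mathcal M_q}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sm}{\setminus}

\title{Quasi-Pl\"ucker coordinates: a basis theorem,\\ and quantum flags at every $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

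\begin{abstract}
We prove that the quasi-Pl\"ucker relations generate all identities, polynomial or rational, among the quasi-Pl\"ucker coordinates of a generic flag. This answers a question of Lauve. We also show that, together with two weak commutation rules, they present the quantum flag algebra with its coordinates inverted, for every flag type, every ground ring and every invertible $q$. For Grassmannians over a field one regular coordinate is enough. Examples show that this last statement fails for flags, and fails without the regular coordinate.
\end{abstract}

\section*{Introduction}

Gelfand and Retakh \cite{GR} introduced quasi-Pl\"ucker coordinates in order to describe subspaces over a division ring, and they found a short list of identities among them. Lauve \cite{Lau1} showed that this list accounts for the defining relations of the quantum Grassmannian of Lakshmibai--Reshetikhin \cite{LR} and Taft--Towber \cite{TT}. His theorem concerns the maximal minors of a $q$-generic matrix, in characteristic zero and with $q$ not a root of unity. He also asked for a noncommutative \emph{basis theorem}: does every rational identity among quasi-Pl\"ucker coordinates follow from the list? The question appears in \cite[\S3.4]{Lau1}, and again for flags in \cite[\S3.1]{Lau2}.

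In this paper we answer that question affirmatively for all flag types (Theorem \ref{thm:basis}). We exhibit standard monomials which form a basis of the algebra generated by the coordinates of a generic matrix. We then show that a rational function vanishing on those coordinates lies in the ideal generated by the relations. For a Grassmannian, the only relations needed besides the monomial ones have three terms, such as
\[
r_{12}^{3}\,r_{21}^{4}+r_{13}^{2}\,r_{31}^{4}=1 .
\]

We next remove the restrictions from Lauve's theorem. Take units $f_I$ in any algebra, indexed like the Pl\"ucker coordinates of a partial flag. They are not assumed to come from a matrix. Theorem \ref{thm:main} says that they satisfy \emph{all} relations among quantum flag minors if and only if their ratios satisfy the quasi-Pl\"ucker relations, adjacent coordinates $q$-commute, and nested coordinates commute. The ground ring and the unit $q$ are arbitrary. The argument of \cite{Lau1} does not reach this far, for two reasons. It divides by $1+q^2+\dots+q^{2(m-1)}$, and it does not produce the straightening relations between minors of different sizes.

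Finally we ask how much invertibility is needed once denominators have been cleared. For Grassmannians over a field, it suffices that one coordinate is not a zero divisor (Theorem \ref{thm:grass}). At the values of $q$ where the division above is impossible, this hypothesis cannot be omitted (Proposition \ref{prop:fail}). For flags the analogous statement is false, even over a skew field (Example \ref{ex:flag}).

Several earlier works are close to ours. Laugwitz and Retakh \cite{LaRe} study the algebras \emph{defined} by the quasi-Pl\"ucker relations, and obtain Koszulity and PBW-type bases by a rewriting method akin to that of Section \ref{sec:standard}. They do not show that these algebras embed in the free skew field. For two-dimensional subspaces, Berenstein and Retakh \cite{BR} identify the algebra with a localization of a free group algebra, and the embedding is stated for that case in \cite[\S2.2]{BR}. Pendavingh \cite{Pen} shows that three-term relations characterize quasi-Pl\"ucker coordinates of matroids over skew hyperfields. Our Proposition \ref{prop:embed} belongs to Cohn's theory of localization \cite[Ch.~7]{Cohn}, and its proof uses linear representations of rational series \cite{BeRe}. Ramani \cite{Ram} has recently used the same tools for other localizations of free algebras.

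On the quantum side, Lauve \cite{Lau3} derives the $q$-commutation of weakly separated minors from quasideterminantal identities. Danilov and Karzanov \cite{DK} give conditions under which all quadratic identities among the minors of all sizes follow from three-term identities and the quasi-commutation of certain interval minors. Here the set of sizes is arbitrary. Our computation on the big cell is modelled on the dehomogenisation of Kelly, Lenagan and Rigal \cite{KLR}, but starts from the relations instead of from a matrix.

Sections \ref{sec:classical} and \ref{sec:quantum} collect what we need from the classical and quantum settings. Section \ref{sec:generic} proves the basis theorem, and Section \ref{sec:special} the specialization theorems. The following notation is used throughout.
\begin{itemize}
\item[] We write $[n]=\{1,\dots,n\}$, and fix a nonempty set $D=\{d_1<\dots<d_s\}\subseteq[n-1]$, the flag type. Let $\cI$ be the set of $I\subseteq[n]$ with $|I|\in D$. We abbreviate $(L\sm\{j\})\cup\{i\}$ to $L\sm j\cup i$.
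\item[] For $j\le d_s$, let $\bar j$ be the least element of $D$ with $\bar j\ge j$. Indices with the same $\bar j$ form a \emph{block}. Put $\cN=\{(i,j): j\le d_s,\ \bar j<i\le n\}$.
\item[] For an $n\times d_s$ matrix $A$, let $A^{(d)}$ consist of its first $d$ columns, and let $A_I$ be the square submatrix with rows $I$ and columns $[\,|I|\,]$. We say $A$ is \emph{in general position} if $A_I$ is invertible for all $I\in\cI$. We say it is \emph{normalized} if $a_{ij}=\delta_{ij}$ whenever $i\le\bar j$.
\item[] Sets are read as increasing tuples, $I|J$ is concatenation, and $\ell$ counts inversions.
\item[] $\Bbbk$ is a commutative ring with a distinguished unit $q$, and $K$ is a field. Put $\Bbbk_0=\mathbb Z[q,q^{-1}]$, with $q$ an indeterminate. We write $a\sim b$ if $a=\pm q^mb$ for some $m\in\mathbb Z$.
\end{itemize}

\section{Review of Classical Setting}\label{sec:classical}

An $n\times d_s$ matrix $A$ of full rank over a field represents a flag of type $D$, namely the column spaces of the $A^{(d)}$. Its Pl\"ucker coordinates are $p_I=\det A_I$ for $I\in\cI$. A product $p_{I_1}\cdots p_{I_t}$ is \emph{standard} if $I_1,\dots,I_t$ are the columns of a semistandard tableau.

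The classical basis theorem has two parts \cite{HP,Tow}. The standard products form a basis of the algebra generated by the $p_I$, and the Young symmetry relations generate all relations. In characteristic zero the Young symmetry relations that exchange a single index suffice. In positive characteristic they need not \cite{Abe}.

\begin{lem}\label{lem:indep}
The polynomials $p_{[d]}$ $(d\in D)$ and $p_{[\bar j]\sm j\cup i}$ $((i,j)\in\cN)$ are algebraically independent over $\mathbb Q$.
\end{lem}

\begin{proof}
Evaluate at $Z\cdot\mathrm{diag}(t_1,\dots,t_{d_s})$, where $Z$ is normalized with indeterminate entries $z_{ij}$, $(i,j)\in\cN$. The values are $t_1\cdots t_d$ and $\pm z_{ij}\,t_1\cdots t_{\bar j}$.
\end{proof}

\section{Quantum Setting}\label{sec:quantum}

\subsection{Quantum Minors}

Let $\cM$ be the $\Bbbk$-algebra generated by the entries of an $n\times n$ \emph{$q$-generic} matrix. Its relations, for $i<j$ and $k<l$, are
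\[
x_{il}x_{ik}=qx_{ik}x_{il},\qquad x_{jk}x_{ik}=qx_{ik}x_{jk},\qquad x_{jk}x_{il}=x_{il}x_{jk},
\]
\[
x_{jl}x_{ik}=x_{ik}x_{jl}+(q-q^{-1})x_{il}x_{jk},
\]
the first two holding in every row and every column. For sets $I,J$ of size $d$, the quantum minor is
\[
\xi_{I,J}=\sum_{\sigma\in\mathfrak S_d}(-q)^{-\ell(\sigma)}x_{i_1j_{\sigma1}}\cdots x_{i_dj_{\sigma d}},\qquad\text{and we put}\quad \xi_I=\xi_{I,[d]}.
\]
Any symbol indexed by sets is extended to tuples by the \emph{$q$-alternating rule}. It is zero if the tuple $I$ has a repeated entry. Otherwise it is $(-q)^{-\ell(I)}$ times the symbol of the underlying set.

We use the following standard facts \cite{PW,TT}.
\begin{enumerate}
\item[(F1)] The ordered monomials in the $x_{ij}$ form a $\Bbbk$-basis of $\cM$. If $\Bbbk$ is a noetherian domain then so is $\cM$, which therefore has a skew field of fractions.
\item[(F2)] The Laplace expansions hold:
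\[
\xi_{j|M,\,J}=\sum_{p\in J}(-q)^{-\ell(p|J\sm p)}x_{jp}\,\xi_{M,J\sm p},\qquad
\xi_{I,\,L|p}=\sum_{j\in I}(-q)^{-\ell(I\sm j|j)}\xi_{I\sm j,L}\,x_{jp}.
\]
\item[(F3)] $\xi_{I,J}$ commutes with $x_{ij}$ whenever $i\in I$ and $j\in J$.
\item[(F4)] Over a field, $\cH=\cM[\xi_{[n]}^{-1}]$ is a Hopf algebra with bijective antipode, and $\Delta\xi_{I,J}=\sum_L\xi_{I,L}\otimes\xi_{L,J}$.
\end{enumerate}

\subsection{Quantized Coordinate Algebra}

The \emph{quantum flag algebra} $\cF(D)$ is the subalgebra of $\cM$ generated by the $\xi_I$, $I\in\cI$. Over $\mathbb Q(q)$, the standard products of the $\xi_I$ form a basis of it \cite{LR,TT}. We recall why this persists over any ground ring.

\begin{lem}\label{lem:basechange}
The standard products form a basis of $\cF(D)$ over every $\Bbbk$. In particular $\cF(D)$ is obtained by base change from $\Bbbk_0$.
\end{lem}

\begin{proof}
Work over $\Bbbk_0$, and order monomials lexicographically with $x_{11}>x_{12}>\dots>x_{nn}$. Leading terms multiply as in a polynomial ring, up to powers of $q$. The leading term of $\xi_I$ is $x_{i_11}\cdots x_{i_dd}$, and a semistandard tableau is determined by the contents of its rows. So the standard products have distinct leading monomials, with unit coefficients, and they extend to a $\Bbbk_0$-basis of $\cM$. An element of $\cM$ in their $\mathbb Q(q)$-span thus lies in their $\Bbbk_0$-span. This proves the claim over $\Bbbk_0$. It also shows that $\cF(D)$ is a direct summand of $\cM$, and the general case follows.
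\end{proof}

\begin{defn}
A family $(f_I)_{I\in\cI}$ in a $\Bbbk$-algebra $R$ is \emph{determinantal} if $\xi_I\mapsto f_I$ extends to a $\Bbbk$-algebra map $\cF(D)\to R$. In other words, the $f_I$ satisfy every relation that the quantum flag minors satisfy.
\end{defn}

\subsection{Young Symmetry Relations with One Exchange}

For $d\le e$ in $D$, and sets $I,M$ with $|I|=e+1$ and $|M|=d-1$, put
\[
Y_{I,M}=\sum_{j\in I}(-q)^{-\ell(I\sm j|j)}f_{I\sm j}\,f_{j|M}.
\]
We consider three sets of relations:
\begin{align}
Y_{I,M}&=0, \tag{Y}\\
f_{M\cup j}f_{M\cup i}&=q\,f_{M\cup i}f_{M\cup j} &&(i<j;\ i,j\notin M), \tag{W1}\\
f_If_J&=f_Jf_I &&(J\subset I). \tag{W2}
\end{align}
The minors $\xi_I$ satisfy (W2) by (F3). They also satisfy (Y): expand $\xi_{j|M}$ by the first formula of (F2), and apply the second with $L=[e]$ and $p\le d$.

Suppose $d=e$. Let $N=I\cap M$ and $S=(I\cup M)\sm N$. Then $|S|=2m$ and $|N|=d-m$ for some $m\ge1$, and $T=I\sm N$ has $m+1$ elements. Relabel $S$ as $[2m]$, preserving order, and write $g_B=f_{N\cup B}$. For $j\in T$ let $a(j)$ be the number of elements of $T$ below $j$. Then
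\[
\ell(I\sm j|j)+\ell(j|M)=|N|+(m-a(j))+(j-1-a(j)),
\]
and so
\begin{equation}\label{eq:YT}
Y_{I,M}=(-q)^{1-d}\sum_{j\in T}(-q)^{2a(j)-j}\,g_{T\sm j}\,g_{(S\sm T)\cup j}.
\end{equation}
The case $m=1$ shows that (W1) is part of (Y).

For $D=\{d\}$ and $\Bbbk=K$, let $\cG$ be the algebra with generators $f_I$ and relations (Y). Let $\ft$ be the kernel of the surjection $\cG\to\cF(\{d\})$. In the setting of \cite{Lau1} one has $\ft=0$. There the higher Young symmetry relations are recovered from (Y) by dividing by $1+q^2+\dots+q^{2(m-1)}$ for $m\le\min(d,n-d)$. The need to divide is not an artifact of that proof.

\begin{prop}\label{prop:fail}
If $1+q^2+\dots+q^{2(m-1)}=0$ in $K$ for some $m$ with $2\le m\le\min(d,n-d)$, then $\ft\ne0$.
\end{prop}

\begin{proof}
Fix disjoint sets $N,S$ of sizes $d-m$ and $2m$. Consider the weight space spanned by the $\binom{2m}m$ words $g_Bg_{S\sm B}$ with $|B|=m$. The relations of this weight are the $\binom{2m}{m+1}$ expressions \eqref{eq:YT}, which we call $Y_T$. Write $\Sigma T$ for the sum of the elements of $T$. The coefficient of $g_Bg_{S\sm B}$ in $\sum_T(-q)^{-\Sigma T}Y_T$ is
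\[
(-q)^{1-d-\Sigma B}\sum_{j\in S\sm B}q^{-2(j-a(j))},
\]
where $a(j)$ is computed in $T=B\cup j$. Now $j-a(j)$ is the position of $j$ in $S\sm B$, so this coefficient vanishes. The $Y_T$ are thus linearly dependent, and the weight space of $\cG$ has dimension greater than $\binom{2m}m-\binom{2m}{m+1}$. That Catalan number counts the standard products of this weight. Lemma \ref{lem:basechange} finishes the proof.
\end{proof}

\section{Generic Setting}\label{sec:generic}

\subsection{Free Skew Fields}

Let $\fsf X$ be the free skew field on a finite set $X$. A square matrix of size $m$ is \emph{full} if it is not the product of an $m\times(m-1)$ and an $(m-1)\times m$ matrix. We use three results from \cite[Chs.~2 and 7]{Cohn}.
\begin{enumerate}
\item[(C1)] $\fsf X$ is obtained from $K\langle X\rangle$ by universally inverting all full matrices.
\item[(C2)] A $K$-algebra map $\phi$ from $K\langle X\rangle$ to a skew field extends to a local subring of $\fsf X$, in such a way that the kernel is the maximal ideal.
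\item[(C3)] The algebra of noncommutative power series over a field embeds in a skew field.
\end{enumerate}
In (C2) we may pass to the smallest subring $\cO_\phi$ which contains $K\langle X\rangle$ and is closed under inverting elements of nonzero value. It is again local, and its elements are the \emph{rational functions defined at $\phi$}. A square matrix over $\cO_\phi$ is invertible as soon as its value is invertible.

\subsection{Noncommutative Pl\"ucker Coordinates}

Let $A$ be a matrix in general position over a ring $R$. For $L=M\cup i\in\cI$ with $i\notin M$, and $j\in[n]$, the \emph{quasi-Pl\"ucker coordinate} $r_{ji}^M(A)$ is the $(j,i)$ entry of $A^{(d)}A_L^{-1}$. Here $d=|L|$, and the columns are indexed by $L$. This agrees with the usual ratio of quasideterminants $|A_{j\cup M}|_{jk}\,|A_{i\cup M}|_{ik}^{-1}$ whenever that ratio is defined \cite{GR,GGRW}.

We always impose the conventions $r_{ii}^M=1$, and $r_{ji}^M=0$ for $j\in M$. The remaining symbols $r_{ji}^M$ are the \emph{letters}. The known relations \cite{GR,Lau1,Lau2} are
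\begin{align}
r_{ji}^M\,r_{il}^M&=r_{jl}^M &&(i,l\notin M), \tag{R1}\\
r_{ij}^{N\cup l}\,r_{jl}^{N\cup i}\,r_{li}^{N\cup j}&=-1 &&(i,j,l\notin N\text{ distinct}), \tag{R2}\\
\sum_{j\in L}r_{ij}^{L\sm j}\,r_{ji}^M&=1 &&(i\notin M,\ |L|\ge|M|+1). \tag{$\mathcal P_{i,L,M}$}
\end{align}
We call them the \emph{quasi-Pl\"ucker relations}. The \emph{basic relations} are (R1), (R2), and the following instances of $(\mathcal P_{i,L,M})$:
\begin{itemize}
\item those with $|L|=|M|+1$ and $|L\sm M|=2$, which have three terms;
\item those with $L=[e]$ and $M=[d]\sm m$, where $d<e$ are consecutive in $D$ and $m\le d$.
\end{itemize}

Given values $r$ for the letters, let $P_L$ be the $n\times n$ matrix whose $(j,i)$ entry is $r_{ji}^{L\sm i}$ for $i\in L$, and $0$ for $i\notin L$. Its rows indexed by $L$ are those of the identity matrix. Each letter occurs exactly once among the entries of the $P_L$. Let $C(r)$ be the normalized matrix whose $j$th column is the $j$th column of $P_{[\bar j]}$.

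\begin{lem}\label{lem:real}
For values $r$ in any ring, the following are equivalent.
\begin{enumerate}
\item[(a)] The basic relations hold.
\item[(b)] All quasi-Pl\"ucker relations hold.
\item[(c)] $P_LP_{L'}=P_{L'}$ for all $L,L'\in\cI$ with $|L|\ge|L'|$.
\item[(d)] $r=r(A)$ for some $A$ in general position.
\end{enumerate}
In (d) one may take $A=C(r)$. If $A$ is normalized and in general position, then $C(r(A))=A$.
\end{lem}

\begin{proof}
For $L'=M\cup m$, the $(j,m)$ entry of the equation in (c) reads
\begin{equation}\label{eq:E}
\sum_{i\in L}r_{ji}^{L\sm i}\,r_{im}^M=r_{jm}^M .
\end{equation}

(c)$\Rightarrow$(b). The case $m=j$ is $(\mathcal P_{j,L,M})$, and the case $L=M\cup i$ is (R1). The case $M=N\cup j$, $L=N\cup\{i,m\}$ is $r_{ji}^{N\cup m}r_{im}^{N\cup j}=-r_{jm}^{N\cup i}$. Given (R1), this is equivalent to (R2).

(b)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(c). Equation \eqref{eq:E} is trivial if $j\in L$. If $j\notin L\cup M$, it is $(\mathcal P_{j,L,M})$ multiplied on the right by $r_{jm}^M$.

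Suppose $|L|=|M|+1$ and $|L\sm M|\le2$. If $|L\sm M|=1$, then \eqref{eq:E} is (R1). Otherwise the only case left is $M=N\cup j$, $L=N\cup\{i,l\}$. There \eqref{eq:E} follows from the form of (R2) just displayed, with $l$ in place of $m$, on multiplying by $r_{lm}^M$.

Hence $P_LP_{L'}=P_{L'}$ whenever $L,L'$ have equal size and differ in one element. It also holds for $L=[e]$, $L'=[d]$ with $d<e$ consecutive in $D$, because then $M\subset L$. The condition $P_LP_{L'}=P_{L'}$ is transitive in $(L,L')$, so (c) follows.

(d)$\Rightarrow$(c). We have $P_LA^{(d)}=A^{(d)}$ for $d\le|L|$. The columns of $P_{L'}$ are right linear combinations of those of $A^{(|L'|)}$.

(c)$\Rightarrow$(d). Put $C=C(r)$, let $|L|=e$, and let $\tilde P_L$ consist of the columns of $P_L$ indexed by $L$. By (c), $P_LC^{(e)}=C^{(e)}$, that is, $C^{(e)}=\tilde P_LC_L$. It remains to see that $C_L$ is invertible.

Taking rows $L$ in $C^{(e)}=\tilde P_{[e]}C_{[e]}$ gives $C_L=(P_{[e]})_{L,[e]}\,C_{[e]}$. The second factor is unitriangular. The first has inverse $(P_L)_{[e],L}$, because $P_{[e]}P_L=P_L$ and $P_LP_{[e]}=P_{[e]}$.

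Finally, the $j$th column of a normalized $A$ is fixed by $P_{[\bar j]}$, and its first $\bar j$ entries are $\delta_{ij}$. So it equals the $j$th column of $P_{[\bar j]}$.
\end{proof}

\subsection{Standard Monomials}\label{sec:standard}

Let $\cQ_\Bbbk$ be the quotient of the free algebra $\Bbbk\langle r\rangle$ on the letters by the basic relations.

\begin{defn}
A product of two letters is \emph{bad} if it has the form
\[
r_{ji}^{L\sm i}\,r_{im}^{L'\sm m}\qquad\text{with }|L|\ge|L'|\text{ and }i=\max(L\sm L').
\]
A word in the letters is a \emph{standard monomial} if no two consecutive letters form a bad product.
\end{defn}

\begin{prop}\label{prop:diamond}
The standard monomials form a $\Bbbk$-basis of $\cQ_\Bbbk$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:real}, the ideal of relations is generated by the entries of the matrices $E_{L,L'}=(P_L-1)P_{L'}$ with $|L|\ge|L'|$. In the free algebra $E_{L,L}=0$. For $L\ne L'$ the nonzero entries are those with $j\notin L$ and $m\in L'$, and
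\[
(E_{L,L'})_{jm}=\sum_{i\in L\sm L'}r_{ji}^{L\sm i}\,r_{im}^{L'\sm m}+(\text{terms of degree at most }1).
\]
Totally order the letters so that a larger second subscript gives a larger letter. Order words by length, then lexicographically. These relations are then monic, and their leading words are the bad products, each occurring once.

By Bergman's diamond lemma \cite[Theorem 1.2]{Ber}, it suffices to resolve the overlaps relative to this order. An overlap is a word
\[
w=r_{ji}^{L\sm i}\,r_{im}^{L'\sm m}\,r_{mp}^{L''\sm p},\qquad i=\max(L\sm L'),\quad m=\max(L'\sm L''),
\]
with $|L|\ge|L'|\ge|L''|$. Take the $(j,p)$ entry of the identity
\[
E_{L,L'}P_{L''}=(P_L-1)E_{L',L''}+E_{L,L''}.
\]
It expresses $(E_{L,L'})_{jm}\,r_{mp}^{L''\sm p}-r_{ji}^{L\sm i}\,(E_{L',L''})_{ip}$ through three kinds of terms:
\begin{itemize}
\item scalar multiples of relations;
\item $(E_{L,L'})_{jm'}\,r_{m'p}^{L''\sm p}$, with $m'\in L'\sm L''$ and $m'<m$;
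\item $r_{ji'}^{L\sm i'}(E_{L',L''})_{i'p}$, with $i'\in L\sm L'$ and $i'<i$.
\end{itemize}
Each of these has leading word smaller than $w$, as required.
\end{proof}

\subsection{The Basis Theorem}

From now until the end of this section, $A$ is an $n\times d_s$ matrix of noncommuting indeterminates. Let $T=(t_{ij})$ be a matrix of commuting indeterminates of the same shape, and put $K'=K(t_{ij})$. Since $T$ is in general position, each $A_I$ is full. So $A$ is in general position over $\fsf A$.

Let $\cA$ be the algebra obtained from $K\langle A\rangle$ by universally adjoining two-sided inverses of the $A_I$, $I\in\cI$.

\begin{prop}\label{prop:embed}
The natural map $\cA\to\fsf A$ is injective.
\end{prop}

\begin{proof}
Put $\cA'=K'\otimes_K\cA$ and $u_{ij}=a_{ij}-t_{ij}$. By a \emph{module} we mean a finite-dimensional $K'$-space $V$ with endomorphisms $\theta_{ij}$. To it we attach the matrix $\Lambda_V=1-\sum\theta_{ij}u_{ij}$ over $\cA'$.

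Let $V_0$ be the one-dimensional module with all $\theta_{ij}=0$. For $I\in\cI$, let $V_I$ be the module with $\Lambda_{V_I}=T_I^{-1}A_I$. Its endomorphisms span the full matrix algebra, so $V_I$ is simple. Call $V$ \emph{admissible} if all its composition factors are among $V_0$ and the $V_I$. In a suitable basis $\Lambda_V$ is then block triangular with invertible diagonal blocks, so it is invertible over $\cA'$. By the Jordan--H\"older theorem, submodules and extensions of admissible modules are admissible.

We claim that every $h\in\cA'$ can be written as $\alpha\Lambda_V^{-1}\beta$, with $V$ admissible, $\alpha\in V^*$ and $\beta\in V$. This holds for scalars, and for $u_{ij}$ by using an extension of $V_0$ by itself. It holds for the entries of $A_I^{-1}=\Lambda_{V_I}^{-1}T_I^{-1}$. Sums are handled by direct sums. For products, use
\[
\alpha\Lambda_V^{-1}\beta\cdot\alpha'\Lambda_{V'}^{-1}\beta'
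=\begin{pmatrix}\alpha&0\end{pmatrix}
\begin{pmatrix}\Lambda_V&\beta\alpha'(\Lambda_{V'}-1)\\0&\Lambda_{V'}\end{pmatrix}^{-1}
\begin{pmatrix}\beta\alpha'\beta'\\ \beta'\end{pmatrix},
\]
where the middle matrix belongs to an extension of $V'$ by $V$. This proves the claim.

Each $A_I$ is invertible over $K'\langle\!\langle u\rangle\!\rangle$, so there is a map $\cA'\to K'\langle\!\langle u\rangle\!\rangle$. It sends $h=\alpha\Lambda_V^{-1}\beta$ to $\sum_w(\alpha\theta_w\beta)\,w$, summed over all words $w$. Suppose this series is zero. Then $\alpha$ vanishes on the submodule $W$ generated by $\beta$. The matrix $\Lambda_V$ preserves $W\otimes\cA'$ and acts on it as $\Lambda_W$, which is invertible because $W$ is admissible. Hence $\Lambda_V^{-1}\beta\in W\otimes\cA'$, and $h=0$.

Thus $\cA$ embeds in $K'\langle\!\langle u\rangle\!\rangle$, and by (C3) in a skew field. Let $\phi$ be the restriction of this embedding to $K\langle A\rangle$. The $A_I$ are invertible over $\cO_\phi$. So the embedding factors through the natural map $\cA\to\cO_\phi\subseteq\fsf A$, and that map is injective.
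\end{proof}

\begin{thm}[Basis Theorem]\label{thm:basis}
Let $K$ be any field and $D$ any flag type.
\begin{enumerate}
\item[(i)] The standard monomials in the $r_{ji}^M(A)$ form a basis of the subalgebra of $\fsf A$ that these coordinates generate. Let $\Bbbk$ be a subring of $K$. If $F\in\Bbbk\langle r\rangle$ vanishes at $r(A)$, then $F$ lies in the ideal of $\Bbbk\langle r\rangle$ generated by the basic relations.
\item[(ii)] Let $\cO\subset\fsf r$ be the ring of rational functions in the letters that are defined at $r(A)$. If $F\in\cO$ vanishes at $r(A)$, then
\[
F=\sum_\nu G_\nu\,\rho_\nu\,H_\nu ,
\]
where $G_\nu,H_\nu\in\cO$ and each $\rho_\nu$ is the difference of the two sides of a basic relation.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma \ref{lem:real} there are maps $\cQ_K\to\cA$, $r\mapsto r(A)$, and $\cA\to\cQ_K$, $A\mapsto C(r)$. Their composite is the identity of $\cQ_K$. By Proposition \ref{prop:embed}, $\cQ_K$ therefore embeds in $\fsf A$. Proposition \ref{prop:diamond} gives the basis, and shows that $\cQ_\Bbbk$ embeds in $\cQ_K$.

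(ii) Let $\bar\cO$ be the quotient of $\cO$ by the basic relations. It is a local ring, whose maximal ideal is the kernel of the evaluation $\bar\cO\to\fsf A$. We must show that $\bar\cO$ is a skew field.

Let $Z$ be the normalized matrix with noncommuting indeterminate entries $z_{ij}$, $(i,j)\in\cN$. It specializes to $C(r(T))$, which is in general position over $K'$. So each $Z_I$ is full, and $Z$ is in general position over $\fsf Z$. Consider the map $\chi:K\langle A\rangle\to\fsf Z$ with $A\mapsto Z$. The entries of $C(r(A))$ lie in $\cO_\chi$, and their values form the matrix $C(r(Z))=Z$.

Let $\Phi(Z)$ be a full matrix over $K\langle Z\rangle$. The matrix $\Phi(C(r(A)))$ over $\cO_\chi$ has the invertible value $\Phi(Z)$, so it is invertible over $\fsf A$. Hence $\Phi(C(r))$ is invertible over the local ring $\bar\cO$. By (C1), the assignment $Z\mapsto C(r)$ extends to a map $\fsf Z\to\bar\cO$.

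The image of this map is a skew subfield containing the entries of $C(r)$. It contains every letter, since $r=r(C(r))$ in $\bar\cO$. Its preimage in $\cO$ thus contains $K\langle r\rangle$ and is closed under inverting units of $\cO$. By minimality the preimage is all of $\cO$. So $\bar\cO\cong\fsf Z$.
\end{proof}

\begin{rem}
The proof also shows that the skew field generated by the $r_{ji}^M(A)$ is free on the coordinates $r_{ij}^{[\bar j]\sm j}(A)$, $(i,j)\in\cN$. In (i) one may take $\Bbbk=\mathbb Z$ and $K=\mathbb Q$, so integral identities can be derived without denominators.
\end{rem}

\section{Quasi $\leadsto$ Quantum}\label{sec:special}

\subsection{Coordinates}

Let $(f_I)_{I\in\cI}$ be a family in a $\Bbbk$-algebra. Whenever $f_{M\cup i}$ is a unit and $i\notin M$, we put
\begin{equation}\label{eq:ratio}
r_{ji}^M=f_{j|M}\,f_{i|M}^{-1}.
\end{equation}
The next lemma is the calculation from \cite[\S4.2]{Lau1}, allowing two different sizes. It shows that (Y) is the quasi-Pl\"ucker relation with denominators cleared.

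\begin{lem}\label{lem:clear}
Assume \textup{(W1)}, and let $f_L$ be a unit. Let $i\notin L$ and $|M|<|L|$, with $|M|+1\in D$. Then $Y_{L\cup i,M}=0$ if and only if
\begin{equation}\label{eq:star}
f_{i|M}=\sum_{j\in L}r_{ij}^{L\sm j}\,f_{j|M}.
\end{equation}
\end{lem}

\begin{proof}
Put $I=L\cup i$ and $b(x)=\ell(I\sm x|x)$. Let $j\in L$, and let $\epsilon$ be the sign of $i-j$. The $q$-alternating rule gives
\[
r_{ij}^{L\sm j}=(-q)^{b(i)-b(j)+\epsilon}f_{I\sm j}f_L^{-1}.
\]
By (W1), $f_Lf_{I\sm j}f_L^{-1}=q^{-\epsilon}f_{I\sm j}$. Hence $f_L\,r_{ij}^{L\sm j}=-(-q)^{b(i)-b(j)}f_{I\sm j}$, and
\[
Y_{I,M}=(-q)^{-b(i)}f_L\Big(f_{i|M}-\sum_{j\in L}r_{ij}^{L\sm j}f_{j|M}\Big).\qedhere
\]
\end{proof}

Note that \eqref{eq:star} holds trivially when $i\in L$.

\subsection{The Big Cell}

Let $\cS$ consist of the sets $[e]$ for $e\in D$, together with the sets $[\bar j]\sm j\cup i$ for $(i,j)\in\cN$ with $j>d_1$. For a Grassmannian, $\cS$ has the single element $[d]$.

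\begin{prop}\label{prop:cell}
Suppose a family in a $\Bbbk$-algebra satisfies \textup{(Y)} and \textup{(W2)}, and $f_L$ is a unit for each $L\in\cS$. Then the family is determinantal.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basechange}, we may take $\Bbbk=\Bbbk_0$ and work in the universal algebra $U$ for these hypotheses. Recall that (W1) holds in $U$. Sending $f_I$ to $\xi_I$ defines a map $\pi$ from $U$ to the skew field of fractions of $\cM$.

Put $y_e=f_{[e]}$ and $c_{ij}=r_{ij}^{[\bar j]\sm j}$. Then $c_{ij}=\delta_{ij}$ for $i\le\bar j$, and
\[
c_{ij}\sim f_{[\bar j]\sm j\cup i}\;y_{\bar j}^{-1}\qquad\text{for }(i,j)\in\cN .
\]
Let $B$ be the subalgebra generated by the $c_{ij}$ and the $y_e^{\pm1}$. We show that $B$ contains every $f_I$, and that $\pi|_B$ is injective. The inverse of $\pi|_B$ then restricts to the required map on $\cF(D)$.

Let $L\in\cS$ contain $[\bar l\,]$. Applying \eqref{eq:star} with $M=[\bar l\,]\sm l$ gives
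\begin{equation}\label{eq:expand}
c_{kl}=\sum_{m\in L}r_{km}^{L\sm m}\,c_{ml}.
\end{equation}
By (W2), $f_L$ commutes with $c_{ml}$ for $m\in L$. If $k\notin L$, then by (W1) conjugation by $f_L$ multiplies $r_{km}^{L\sm m}$ by $q^{-1}$ when $m<k$, and by $q$ when $m>k$. So for $k\notin L$,
\begin{equation}\label{eq:conj}
f_L\,c_{kl}=q^{-1}c_{kl}\,f_L+(q-q^{-1})\sum_{m\in L,\ m>k}\big(r_{km}^{L\sm m}f_L\big)\,c_{ml},
\qquad r_{km}^{L\sm m}f_L\sim f_{L\sm m\cup k}.
\end{equation}

\medskip\noindent\emph{Step 1: $B$ contains every $f_I$.}
For $L=[e]$ and $l\le e$, equation \eqref{eq:expand} reads
\[
c_{kl}=r_{kl}^{[e]\sm l}+\sum_{\bar l<m\le e}r_{km}^{[e]\sm m}c_{ml}.
\]
Downward induction on $l$ shows that all $r_{kl}^{[e]\sm l}$ lie in $B$. Now let $|I|=e$ and $i\in I\sm[e]$, and apply \eqref{eq:star} with $L=[e]$ and $M=I\sm i$. Induction on $|I\sm[e]|$ gives $f_I\in B$.

\medskip\noindent\emph{Step 2: $y_ec_{kl}\sim c_{kl}y_e$, and the $y_e$ commute with each other.}
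If $l\le e<k$, use \eqref{eq:conj} with $L=[e]$; the sum is empty. In the other cases with $(k,l)\in\cN$, the sets $[\bar l\,]$ and $[\bar l\,]\sm l\cup k$ both contain $[e]$ or are both contained in it. Then (W2) applies.

\medskip\noindent\emph{Step 3: straightening.}
Let $j\mapsto j^*$ be the permutation of $[d_s]$ that reverses each block. For $(i,j)\in\cN$ give $c_{ij}$ the weight $i\,j^*$, and let weights add in products. We claim that any two of these generators commute up to a unit of $\Bbbk_0$, modulo products of smaller weight. We use Step 2 freely to move and cancel the $y_e$.

\smallskip\noindent\emph{Columns in the same block,} ending at $e$. If the two generators share a row or a column, (W1) proves the claim. Otherwise they are opposite corners of a rectangle with indices $l<j\le e<k<i$. Relabel $l,j,k,i$ as $1,2,3,4$, and use \eqref{eq:YT} with $N=[e]\sm\{l,j\}$. The choices $T=123,\,124,\,134$ give
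\begin{align*}
g_{12}g_{34}&=q^{-1}g_{13}g_{24}-q^{-2}g_{23}g_{14},\\
g_{12}g_{34}&=q^{-1}g_{24}g_{13}-g_{14}g_{23},\\
g_{34}g_{12}&=q\,g_{13}g_{24}-g_{14}g_{23}.
\end{align*}
Conjugation by the unit $g_{12}=y_e$ multiplies each of $g_{13},g_{14},g_{23},g_{24}$ by $q^{-1}$. By the first equation it multiplies $g_{34}$ by $q^{-2}$, so $g_{34}g_{12}=q^2g_{12}g_{34}$. Comparing the first equation with the third, and then with the second, we get
\[
g_{14}g_{23}=g_{23}g_{14},\qquad g_{24}g_{13}=g_{13}g_{24}+(q-q^{-1})g_{14}g_{23}.
\]
Here $g_{13}\sim c_{kj}y_e$, $g_{24}\sim c_{il}y_e$, $g_{14}\sim c_{ij}y_e$ and $g_{23}\sim c_{kl}y_e$. The weight of $c_{il}c_{kj}$ exceeds that of $c_{ij}c_{kl}$ by $(i-k)(l^*-j^*)>0$. This proves the claim in this case.

\smallskip\noindent\emph{Columns in different blocks.} Consider $c_{ij}$ and $c_{kl}$ with $\bar l<\bar j=e$. The set $L=[e]\sm j\cup i$ lies in $\cS$ and contains $[\bar l\,]$, and $f_L\sim c_{ij}y_e$. If $k\in L$, then $f_L$ commutes with $c_{kl}$. If $k\notin L$, use \eqref{eq:conj}. The sum there is empty when $k>i$. The remaining correction terms are as follows.
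\[
\begin{array}{l|l|l}
\text{case}&\text{correction term}&\text{drop in weight}\\ \hline
e<k<i,\ m=i& c_{kj}c_{il}&(i-k)(j^*-l^*)\\
k=j,\ m=i& c_{il}& i(j^*-l^*)+j\,l^*\\
k=j<m\le e& c_{im}c_{ml}&(m-j)(i-l^*)
\end{array}
\]
The last line uses $j^*-m^*=m-j$. Since $l^*<j^*\le e<i$, every drop is positive. The claim is proved.

\smallskip
Fix an order on $\cN$. By induction on weight, and then on the number of inversions, $B$ is spanned by the products of an ordered monomial in the $c_{ij}$ with a Laurent monomial in the $y_e$.

\medskip\noindent\emph{Step 4: the images of these products are linearly independent.}
By Step 2 we may replace each $c_{ij}$ by $f_{[\bar j]\sm j\cup i}$. This only permutes the products and rescales them by units. Suppose their images under $\pi$ satisfy a nontrivial relation over $\Bbbk_0$. Multiply on the right by powers of the $\xi_{[e]}$ to obtain a relation in $\cM$. By (F1) we may cancel the largest power of $q-1$ dividing all the coefficients. Setting $q=1$ then contradicts Lemma \ref{lem:indep}.

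Hence $\pi|_B$ is injective.
\end{proof}

\subsection{Flags}

We can now prove the specialization theorem.

\begin{thm}[Quasi-Specialization for All $q$]\label{thm:main}
Let $\Bbbk$ be any commutative ring, $q$ any unit of $\Bbbk$, and $D$ any flag type. For a family $(f_I)_{I\in\cI}$ of units in a $\Bbbk$-algebra, the following are equivalent.
\begin{enumerate}
\item[(a)] The $f_I$ satisfy every relation among the quantum flag minors $\xi_I$.
\item[(b)] The ratios \eqref{eq:ratio} satisfy the basic quasi-Pl\"ucker relations, and the $f_I$ satisfy \textup{(W1)} and \textup{(W2)}.
\end{enumerate}
Thus (b) is a presentation of the algebra obtained from $\cF(D)$ by universally inverting its generators.
\end{thm}

\begin{proof}
Both conditions imply (W1) and (W2), so assume these. By Lemma \ref{lem:real}, the basic relations are equivalent to the equations \eqref{eq:E}. Multiplying \eqref{eq:E} on the right by the unit $f_{m|M}$ turns it into \eqref{eq:star}. By Lemma \ref{lem:clear}, the equations \eqref{eq:star} are equivalent to (Y).

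Now (a) implies (Y), because the minors satisfy (Y). Conversely (Y) implies (a), by Proposition \ref{prop:cell}.
\end{proof}

\begin{rem}
(a) In particular, the higher Young symmetry relations and the straightening relations of Taft and Towber all follow from (b), at roots of unity as well. A quasideterminantal justification of the relations of the flag algebra is a stated goal of \cite{Lau3}.

(b) Neither commutation rule can be dropped in general. For $D=\{1\}$, the ratios of any family of units satisfy the quasi-Pl\"ucker relations. For $|D|\ge2$, start from a determinantal family of units and replace $f_I$ by $f_It_{|I|}$, where the units $t_d$ commute with the $f_I$ but not with each other. This preserves the ratios and (W1), and destroys (W2).
\end{rem}

\subsection{Grassmannians}

The relations (Y) make sense even when some coordinates vanish. For Grassmannians they suffice at such points too. In this subsection $\Bbbk=K$, and $q\ne0$ is arbitrary.

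\begin{thm}\label{thm:grass}
Let $D=\{d\}$. For each $h\in\ft$ there is an integer $N$ such that $f_L^Nh=0$ in $\cG$ for all $L\in\cI$.

Consequently, a family satisfying \textup{(Y)} in a $K$-algebra is determinantal as soon as one of its members is not a zero divisor. In particular, every solution of \textup{(Y)} in a domain is determinantal.
\end{thm}

\begin{proof}
We first treat $y=f_{[d]}$. Grade $\cG$ by giving $f_I$ the degree $t(I)=|I\sm[d]|$, and put
\[
v_I=q^{t(I)}yf_I-f_Iy .
\]
By (W1), $v_I=0$ when $t(I)\le1$. Otherwise choose $i\in I\sm[d]$. The relation $Y_{[d]\cup i,\,I\sm i}=0$ has the form $yf_I=\sum\lambda\,f_Jf_{I'}$, with scalars $\lambda$ and with $t(J)=1$, $t(I')=t(I)-1$. Since $f_Jy=qyf_J$, it follows that
\[
yv_I=q^{t(I)}y(yf_I)-(yf_I)y=\sum\lambda\,f_Jv_{I'} .
\]
By induction on $t(I)$ we get $y^{t(I)}v_I=0$, and so $y^dv_I=0$. Therefore $y^{d+N}f_I=q^{-Nt(I)}y^df_Iy^N$ for all $N\ge0$.

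This shows that the graded right ideal
\[
\mathfrak n=\{h\in\cG: y^Nh=0\text{ for some }N\}
\]
is two-sided. In $\cG/\mathfrak n$ we have $hy=q^tyh$ for $h$ of degree $t$, and left multiplication by $y$ is injective. So $y$ is a regular normal element there, and $\cG/\mathfrak n$ embeds in its localization at $y$. By Proposition \ref{prop:cell}, the $f_I$ are determinantal in that localization. Hence $\ft\subseteq\mathfrak n$.

To reach the other coordinates, we use the coaction $\delta(f_I)=\sum_J\xi_{I,J}\otimes f_J$. The first formula of (F2) gives
\[
\delta(f_{j|M})=\sum_{p,M'}x_{jp}\,\xi_{M,M'}\otimes f_{p|M'} .
\]
The second then gives
\[
\delta(Y_{I,M})=\sum_{I',M'}\xi_{I,I'}\,\xi_{M,M'}\otimes Y_{I',M'} .
\]
So $\delta$ makes $\cG$ a left $\cH$-comodule algebra. By (F4), the map $\cG\to\cM$ is a comodule map.

Let $V$ be the part of $\ft$ of a fixed degree in the $f_I$. It is a finite-dimensional subcomodule, and $y^NV=0$ for some $N$. Write $\delta(h)=\sum h_{(-1)}\otimes h_{(0)}$ for $h\in V$, and let $\mathsf S$ be the antipode. Then
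\[
1\otimes h=\sum\delta(h_{(0)})\,\big(\mathsf S^{-1}(h_{(-1)})\otimes1\big).
\]
Multiply on the left by $\delta(y^N)$. Since $y^Nh_{(0)}=0$, we obtain
\[
0=\delta(y)^N(1\otimes h)=\sum_{J_1,\dots,J_N}\xi_{[d],J_1}\cdots\xi_{[d],J_N}\otimes f_{J_1}\cdots f_{J_N}h .
\]
Grade $\cH$ by column content, and take the component in which each element of $L$ occurs $N$ times. Only $J_1=\dots=J_N=L$ contributes, so $\xi_{[d],L}^N\otimes f_L^Nh=0$. As $\xi_{[d],L}^N\ne0$, we conclude that $f_L^Nh=0$.

A family satisfying (Y) is the image of the generators under a map from $\cG$. If one member is not a zero divisor, this map kills $\ft$. In a domain, either this happens or the family is zero, and the zero family is determinantal.
\end{proof}

One might hope for the same statement about flags, with (W2) added to the hypotheses. It is false, even on the big cell and over a skew field.

\begin{exmp}\label{ex:flag}
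Let $n=3$, $D=\{1,2\}$ and $q^2\ne1$. Work in the skew field of fractions of the quantum torus with relations $uv=vu$, $wu=quw$ and $wv=qvw$. Put
\[
f_1=u,\quad f_2=0,\quad f_3=wu,\qquad f_{12}=v,\quad f_{13}=0,\quad f_{23}=-q^2vw .
\]
The nontrivial instances of (W1) and (W2) are
\[
f_3f_1=qf_1f_3,\quad f_{23}f_{12}=qf_{12}f_{23},\quad f_1f_{12}=f_{12}f_1,\quad f_3f_{23}=f_{23}f_3,
\]
and all of them hold. The only other instance of (Y) is
\[
f_{12}f_3-q^{-1}f_{13}f_2+q^{-2}f_{23}f_1=0,
\]
which also holds. However, the quantum minors satisfy the straightening relation $\xi_2\xi_{13}=\xi_{12}\xi_3+\xi_{23}\xi_1$ of \cite{TT}. For our family its left side is $0$ and its right side is $(1-q^2)vwu\ne0$. So the family is not determinantal.
\end{exmp}

\section{Future Steps}

Theorem \ref{thm:grass} shows that $\ft$ is torsion, and Proposition \ref{prop:fail} shows that it can be nonzero. We do not know whether $\ft$ is always finite-dimensional. If it is, then (Y) presents the quantum Grassmannian in all large degrees. For flags, it remains to find a smallest set of straightening relations that excludes points like Example \ref{ex:flag}.

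Lemma \ref{lem:real} and Theorem \ref{thm:basis} make no reference to $q$. It would be natural to look for analogues of (W1) and (W2) that single out other noncommutative flag algebras, beginning with the Yangian flags of \cite{Lau2}.

\begin{thebibliography}{99}

\bibitem{Abe} S.~Abeasis, \emph{On the Pl\"ucker relations for the Grassmann varieties}, Adv. Math. \textbf{36} (1980), 277--282.

\bibitem{BR} A.~Berenstein and V.~Retakh, \emph{Noncommutative marked surfaces}, Adv. Math. \textbf{328} (2018), 1010--1087; arXiv:1510.02628.

\bibitem{Ber} G.~M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem{BeRe} J.~Berstel and C.~Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge University Press, 2011.

\bibitem{Cohn} P.~M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

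\bibitem{DK} V.~Danilov and A.~Karzanov, \emph{Basic quadratic identities on quantum minors}, arXiv:2002.00204.

\bibitem{GGRW} I.~Gelfand, S.~Gelfand, V.~Retakh, and R.~L. Wilson, \emph{Quasideterminants}, Adv. Math. \textbf{193} (2005), 56--141.

\bibitem{GR} I.~Gelfand and V.~Retakh, \emph{Quasideterminants, I}, Selecta Math. (N.S.) \textbf{3} (1997), 517--546.

\bibitem{HP} W.~V.~D. Hodge and D.~Pedoe, \emph{Methods of algebraic geometry}, Vols.~I and II, Cambridge University Press, 1947 and 1952.

\bibitem{KLR} A.~C. Kelly, T.~H. Lenagan, and L.~Rigal, \emph{Ring theoretic properties of quantum Grassmannians}, J. Algebra Appl. \textbf{3} (2004), 9--30.

\bibitem{LR} V.~Lakshmibai and N.~Reshetikhin, \emph{Quantum flag and Schubert schemes}, Contemp. Math., vol.~134, Amer. Math. Soc., 1992, pp.~145--181.

\bibitem{LaRe} R.~Laugwitz and V.~Retakh, \emph{Algebras of quasi-Pl\"ucker coordinates are Koszul}, arXiv:1703.08747.

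\bibitem{Lau1} A.~Lauve, \emph{Quantum- and quasi-Pl\"ucker coordinates}, arXiv:math/0406062.

\bibitem{Lau2} A.~Lauve, \emph{Flag varieties for the Yangian $Y(\mathfrak{gl}_n)$}, arXiv:math/0601056.

\bibitem{Lau3} A.~Lauve, \emph{Quasideterminants and $q$-commuting minors}, arXiv:math/0602448.

\bibitem{PW} B.~Parshall and J.-P. Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. \textbf{89} (1991), no.~439.

\bibitem{Pen} R.~Pendavingh, \emph{Field extensions, derivations, and matroids over skew hyperfields}, arXiv:1802.02447.

\bibitem{Ram} M.~Ramani, \emph{Relative divisors and intersections of noncommutative rational localizations}, arXiv:2611.14936.

\bibitem{TT} E.~Taft and J.~Towber, \emph{Quantum deformation of flag schemes and Grassmann schemes, I. A $q$-deformation of the shape-algebra for $\mathrm{GL}(n)$}, J. Algebra \textbf{142} (1991), 1--36.

\bibitem{Tow} J.~Towber, \emph{Young symmetry, the flag manifold, and representations of $\mathrm{GL}(n)$}, J. Algebra \textbf{61} (1979), 414--462.

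\end{thebibliography}

\end{document}
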